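\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jh}{\langle\xi\rangle_h}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Gevrey well-posedness for $p$-evolution equations]{A short proof of Gevrey well-posedness for $p$-evolution equations with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Arias Junior, Ascanelli, Cappiello and Machado on Gevrey well-posedness for linear evolution equations of arbitrary order with complex, slowly decaying lower order coefficients. The proof is a single weighted energy estimate for the Gaussian wave packet transform of the solution. It uses no pseudodifferential calculus.
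\end{abstract}

\maketitle

\section{Introduction and main results}

Schr\"odinger equations with lower order terms, and the linearized KdV and Kawahara equations, are examples of \emph{$p$-evolution equations}, with $p=2,3,5$ respectively. For an integer $p\ge2$ and $D=-i\partial$, we consider the operator
\begin{equation}\label{P}
P=D_t+a_p(t)D_x^p+B(t),\qquad B(t)=\sum_{k=0}^{p-1}a_k(t,x)D_x^k,
\end{equation}
and the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
Pu(t,x)=f(t,x), & (t,x)\in[0,T]\times\R,\\
u(0,x)=g(x), & x\in\R.
\end{cases}
\end{equation}
The coefficient $a_p$ is real. The coefficients $a_0,\dots,a_{p-1}$ are complex-valued and belong to $C([0,T];\mathcal B^\infty(\R))$, where $\mathcal B^\infty(\R)$ consists of the smooth functions whose derivatives of every order $\ge0$ are bounded.

The imaginary parts of the $a_k$ can amplify high frequencies, so well-posedness depends on their decay as $|x|\to\infty$. For the Sobolev theory see \cite{Ich,Miz} when $p=2$ and \cite{ABZ} for general $p$. If $a_{p-1}$ decays only like $\jx^{-\sigma}$, with $\sigma<1$ and $\jx=(1+x^2)^{1/2}$, infinitely many derivatives may be lost. One then works in the Gevrey--Sobolev spaces $H^m_{\rho;\theta}(\R)$, which are the Hilbert spaces with norm
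$$
\|u\|_{H^m_{\rho;\theta}}=\|\langle D\rangle^m e^{\rho\langle D\rangle^{1/\theta}}u\|_{L^2},
$$
and in their union $\mathcal H^\infty_\theta(\R)=\bigcup_{\rho>0}H^m_{\rho;\theta}(\R)$.

Well-posedness in these spaces was proved for $p=2$ by Kajitani and Baba \cite{KB}, for $p=3$ in \cite{AAC3}, and for every $p$ by Arias Junior, Ascanelli, Cappiello and Machado \cite{AACM}. Necessary conditions are given in \cite{AACnec}. The proof in \cite{AACM} conjugates $P$ by a pseudodifferential operator of infinite order, built from $p-1$ Gevrey symbols and inverted by a Neumann series. The resulting terms are sorted by order and treated by successive applications of the sharp G\aa rding inequality. Among later works, \cite{CM} applies that theorem in Gelfand--Shilov spaces, and \cite{AA} treats degenerate equations with $p=3$, again by the calculus of infinite order.

Our purpose is to prove by elementary means the following statement, which contains the main theorem of \cite{AACM}.

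\begin{theorem}\label{main}
Let $\sigma\in\big(\frac{p-2}{p-1},1\big)$ and $1<\theta_0\le\theta<\frac1{(p-1)(1-\sigma)}$. Suppose that, for some $C_{a_p}>0$ and $A\ge1$, the coefficients of \eqref{P} satisfy:
\begin{itemize}
\item[\textup{(i)}] $a_p\in C([0,T];\R)$ and $|a_p(t)|\ge C_{a_p}$ on $[0,T]$;
\item[\textup{(ii)}] $|\partial_x^\beta a_k(t,x)|\le A^{\beta+1}\beta!^{\theta_0}\jx^{-\frac{k\sigma}{p-1}}$ on $[0,T]\times\R$, for $\beta\in\N_0$ and $0\le k\le p-1$.
\end{itemize}
Given $m\in\R$ and $\rho>0$, there are $\tilde\rho\in(0,\rho)$ and $C>0$ with the following property. For all $f\in C([0,T];H^m_{\rho;\theta}(\R))$ and $g\in H^m_{\rho;\theta}(\R)$, problem \eqref{CP} has exactly one solution $u\in C([0,T];H^m_{\tilde\rho;\theta}(\R))$, and
\begin{equation}\label{energy}
\|u(t)\|^2_{H^m_{\tilde\rho;\theta}}\le C\Big(\|g\|^2_{H^m_{\rho;\theta}}+\int_0^t\|f(\tau)\|^2_{H^m_{\rho;\theta}}\,d\tau\Big),\qquad t\in[0,T].
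\end{equation}
Thus \eqref{CP} is well-posed in $\mathcal H^\infty_\theta(\R)$.
\end{theorem}

\begin{remark}
For $k\ge1$, assumption (ii) is weaker than the one in \cite{AACM}, which has an additional factor $\jx^{-\beta}$. The authors of \cite{AACM} remark that they expect this factor to be removable.

For $k=0$, (ii) only says that $a_0$ is Gevrey regular. This is assumed explicitly in \cite{AAC3} and tacitly in \cite{AACM}, where it is used to conjugate $a_0$. It cannot be dropped. Indeed, suppose that $u\in C([0,T];H^m_{\tilde\rho;\theta})$ solves $(D_t+D_x^p+a_0(x))u=0$ with $u(0)=e^{-x^2}$. Then $v=\int_0^tu\,d\tau$ and $a_0v$ are Gevrey of order $\theta$. At any given point $v\ne0$ for small $t>0$, so $a_0$ is Gevrey of order $\theta$ near that point.
\end{remark}

We estimate $\|e^\Lambda Vu\|_{L^2(\R^2)}$, where $V$ is the wave packet transform with a Gaussian window of width $1/h$, and $e^{\Lambda(t,x,\xi)}$ acts by \emph{multiplication}. No operator has to be inverted and $\Lambda$ is differentiated only once, so we can define $\Lambda$ by a minimum instead of smooth cut-offs. All the lower order terms are bounded by one function $q(x,\xi)$, with a constant independent of $h$. On the other hand, a window of width $1/h$ tolerates a weight whose slope in $x$ is of order $h$. Such a weight produces a damping of order $hq$, and it remains to take $h$ large.

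Several ingredients are borrowed. The idea of combining a truncated primitive of $\jx^{-\sigma}$ with a decreasing Gevrey radius comes from \cite{KB} and is also the basis of \cite{AACM}. The wave packet transform is that of \cite{CF}, and it is used in \cite{KKI} to turn the Schr\"odinger equation into a transport equation. Exponentially weighted energies for it were used to prove smoothing effects in \cite{MNS} and, in Gevrey classes, by Mizuhara \cite{Mzh}, whose work is the closest in method that we know. Lemma \ref{kernel} is a rescaled case of the almost diagonalization of \cite{GR,CNR}, and \eqref{local} is a local conservation law of the type used by Kato \cite{Kato}. None of the results of these papers is needed below.

Section \ref{sec:V} introduces the transform and Section \ref{sec:weight} the weight. Section \ref{sec:energy} contains the energy estimate. In Section \ref{sec:proof} we deduce Theorem \ref{main} and observe that the same proof covers independent decay rates for the coefficients.

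\section{The wave packet transform}\label{sec:V}

Let $h\ge1$ be a parameter. Until $h$ is fixed in Section \ref{sec:energy}, \emph{constants are independent of $h$ unless they carry it as a subscript}. We write $\|\cdot\|$ for the norm of $L^2(\R^2)$, and
$$
z=(x,\xi),\qquad \jh=(h^2+\xi^2)^{1/2},\qquad d(z)=h|x|+|\xi/h|^{1/\theta}.
$$
Let $\varphi(y)=\kappa h^{1/2}e^{-h^2y^2}$, with $\kappa>0$ such that $2\pi\|\varphi\|_{L^2}^2=1$, and let $\varphi_z(y)=e^{iy\xi}\varphi(y-x)$. We define
$$
Vu(z)=\langle u,\varphi_z\rangle_{L^2}=\int e^{-iy\xi}\varphi(x-y)u(y)\,dy .
$$
By Plancherel's theorem in $\xi$, $V$ is an isometry of $L^2(\R)$ into $L^2(\R^2)$. Hence
\begin{equation}\label{repr}
\langle u,\psi\rangle_{L^2}=\int Vu(z')\,\langle\varphi_{z'},\psi\rangle_{L^2}\,dz',\qquad u,\psi\in L^2(\R).
\end{equation}
An integration by parts gives
\begin{equation}\label{VD}
V(Du)=(\xi+D_x)Vu .
\end{equation}
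For $r>0$, Plancherel's theorem in $x$ gives
$$
\|e^{r|\xi|^{1/\theta}}Vu\|^2=\frac1{2\pi}\iint e^{2r|\xi-\zeta|^{1/\theta}}|\hat\varphi(\zeta)|^2|\hat u(\xi)|^2\,d\zeta\,d\xi .
$$
Since $\big||\xi-\zeta|^{1/\theta}-\langle\xi\rangle^{1/\theta}\big|\le1+|\zeta|^{1/\theta}$ and $\hat\varphi$ is a Gaussian, we obtain
\begin{equation}\label{equiv}
C_{h,r}^{-1}\|u\|_{H^0_{r;\theta}}\le\|e^{r|\xi|^{1/\theta}}Vu\|\le C_{h,r}\|u\|_{H^0_{r;\theta}} .
\end{equation}

To construct solutions we shall use the mollifier
$$
J_\eta u=e^{-\eta^2D^2/4}u=\pi^{-1/2}\int e^{-y^2}u(\cdot-\eta y)\,dy,\qquad\eta\ge0 .
$$

\begin{lemma}\label{kernel}
There are $c\in(0,1]$ and $C>0$, depending only on $A,\theta,p$, with the following property. Let $\nu\in[0,1]$, let $a$ satisfy $|a^{(n)}(y)|\le A^{n+1}n!^\theta\langle y\rangle^{-\nu}$ for all $n$ and $y$, and let $w>0$ be a continuous function such that
\begin{equation}\label{moderate}
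w(z)\le L\,e^{c\,d(z-z')}w(z'),\qquad z,z'\in\R^2 .
\end{equation}
Then, for $u\in H^p(\R)$,
\begin{align}
\|w\,D_x^jV(aD^ku)\|&\le CL\,h^j\,\|w\,\jx^{-\nu}\jh^k\,Vu\|,&&0\le j,k\le p,\label{mult}\\
\|w\,V(J_\eta u)\|&\le CL\,\|w\,Vu\|,&&0\le\eta\le1/h.\label{moll}
\end{align}
\end{lemma}

\begin{proof}
For fixed $z$, the map $u\mapsto D_x^jV(aD^ku)(z)$ is the scalar product with a Schwartz function. By \eqref{repr},
$$
D_x^jV(aD^ku)(z)=\int G(z,z')Vu(z')\,dz',\qquad G(z,z')=\int e^{-iy(\xi-\xi')}F(y)\,dy,
$$
where
$$
F(y)=a(y)\cdot(D^j\varphi)(x-y)\cdot\big((\xi'+D)^k\varphi\big)(y-x').
$$
Cauchy's inequalities on discs of radius $1/h$ give $|\varphi^{(n)}(y)|\le Cn!\,h^{n+1/2}e^{-3h|y|}$. By the Leibniz rule and $(n+l)!\le2^{n+l}n!\,l!$,
$$
|F^{(n)}(y)|\le C^{n+1}n!^\theta h^{n+j+1}\langle y\rangle^{-\nu}\langle\xi'\rangle_h^k\,e^{-3h|y-x|-3h|y-x'|}.
$$
Moreover $\langle y\rangle^{-\nu}\le\langle x'\rangle^{-\nu}e^{h|y-x'|}$. Integrating by parts $n$ times, we find
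$$
\Big|\frac{\xi-\xi'}h\Big|^n|G(z,z')|\le h^{-n}\|F^{(n)}\|_{L^1}\le C_1^{n+1}n!^\theta h^j\langle x'\rangle^{-\nu}\langle\xi'\rangle_h^k\,e^{-2h|x-x'|}
$$
with $C_1\ge1$. Take for $n$ the integer part of $\big(|\xi-\xi'|/(eC_1h)\big)^{1/\theta}$ and use $n!\le n^n$. With $2c=(eC_1)^{-1/\theta}$ this gives
$$
|G(z,z')|\le Ch^j\langle x'\rangle^{-\nu}\langle\xi'\rangle_h^k\,e^{-2c\,d(z-z')} .
$$
Therefore, by \eqref{moderate},
$$
w\,|D_x^jV(aD^ku)|\le CL\,h^j\;e^{-cd}*\big(w\,\jx^{-\nu}\jh^k|Vu|\big).
$$
The substitution $(x,\xi)\mapsto(x/h,h\xi)$ shows that $\|e^{-cd}\|_{L^1(\R^2)}$ does not depend on $h$. So \eqref{mult} follows from Young's inequality.

Translating $u$ by $\eta y$ translates $|Vu|$ by $(\eta y,0)$. By \eqref{moderate} this multiplies $\|wVu\|$ by at most $Le^{ch\eta|y|}\le Le^{|y|}$, and Minkowski's inequality gives \eqref{moll}.
\end{proof}

\section{Construction of the weight}\label{sec:weight}

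Put $s=(p-1)(1-\sigma)$, so that $0<s<1/\theta$, and
$$
q(x,\xi)=\max\big\{\jx^{-\sigma}\jh^{p-1},\ \jh^s\big\}.
$$
We have $1\le q\le\jh^{p-1}$. This function controls every lower order term, because
\begin{equation}\label{allorders}
\jx^{-\frac{k\sigma}{p-1}}\jh^k\le q^{\frac k{p-1}}\le q,\qquad 0\le k\le p-1 .
\end{equation}
We need a weight which decreases along the flow $\dot x=pa_p(t)\xi^{p-1}$ at a rate much larger than $q$. Since the sign of $a_p$ is constant, we may set
$$
X(x)=h\int_0^x\langle y\rangle^{-\sigma}dy,\qquad Y(\xi)=\sgn(a_p\xi^{p-1})\,|\xi/h|^{1/\theta}.
$$
With $c$ from Lemma \ref{kernel} and $\eps=c/16$, we define
\begin{equation}\label{Lambda}
\boxed{\ \Lambda(t,x,\xi)=\eps\Big(3-\frac tT\Big)|Y|-\eps\,\sgn(XY)\min\{|X|,|Y|\}.\ }
\end{equation}
The second term provides the decrease where $\jx\le\jh^{p-1}$, and the first term provides it elsewhere. For fixed $(t,\xi)$, the function $\Lambda$ is Lipschitz in $x$, and almost everywhere
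\begin{equation}\label{derivatives}
\partial_t\Lambda=-\frac\eps T|Y|,\qquad
\partial_x\Lambda=-\eps h\,\sgn(a_p\xi^{p-1})\,\jx^{-\sigma}\,\mathbf 1_{\{|X|<|Y|\}} .
\end{equation}
We denote its derivative along the flow by $\dot\Lambda=\partial_t\Lambda+pa_p(t)\xi^{p-1}\partial_x\Lambda$.

\begin{lemma}\label{weight}
For $t\in[0,T]$ the weight \eqref{Lambda} has these properties.
\begin{itemize}
\item[\textup{(i)}] $\eps|\xi/h|^{1/\theta}\le\Lambda\le4\eps|\xi/h|^{1/\theta}$.
\item[\textup{(ii)}] The functions $e^\Lambda q^{-1/2}$ and $e^\Lambda q^{1/2}\jh^{-1/2}$ satisfy \eqref{moderate}, with $L$ independent of $h$ and $t$.
\item[\textup{(iii)}] $\dot\Lambda\le0$, and there is $R_h>0$ such that $\dot\Lambda\le-\eps hC_{a_p}\,q$ for $|\xi|\ge R_h$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because $2\le3-t/T\le3$.

For (ii), write $d=d(z-z')$. We have $|X(x)-X(x')|\le h|x-x'|$. We also have $|Y(\xi)-Y(\xi')|\le2|(\xi-\xi')/h|^{1/\theta}$, by subadditivity if $\xi\xi'>0$, and because $|\xi|,|\xi'|\le|\xi-\xi'|$ otherwise. The function
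$$
\sgn(XY)\min\{|X|,|Y|\}=\tfrac12\big(|X+Y|-|X-Y|\big)
$$
is $1$-Lipschitz in each of $X$ and $Y$. Hence $|\Lambda(t,z)-\Lambda(t,z')|\le8\eps d=cd/2$. Furthermore $\jx\le(1+d)\langle x'\rangle$ and $\jh\le(1+d^\theta)\langle\xi'\rangle_h$, and the same holds with $z$ and $z'$ exchanged. Between $z'$ and $z$, the functions $q^{-1/2}$ and $q^{1/2}\jh^{-1/2}$ therefore change by a factor of at most $(1+d)(1+d^\theta)^p\le Le^{cd/2}$.

For (iii), formula \eqref{derivatives} gives
\begin{equation}\label{dot}
-\dot\Lambda=\frac\eps T|Y|+\eps h\,p|a_p||\xi|^{p-1}\jx^{-\sigma}\mathbf 1_{\{|X|<|Y|\}}\ge0 .
\end{equation}
Since $s<1/\theta$, we can choose $R_h$ so that, for $|\xi|\ge R_h$,
$$
p|\xi|^{p-1}\ge\jh^{p-1}\qquad\text{and}\qquad|Y|>h\max\Big\{TC_{a_p},\frac1{1-\sigma}\Big\}\jh^s .
$$
If $\jx\ge\jh^{p-1}$, then $q=\jh^s$, and the first term in \eqref{dot} is at least $\eps hC_{a_p}q$. If $\jx\le\jh^{p-1}$, then $q=\jx^{-\sigma}\jh^{p-1}$ and
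$$
|X|\le\frac{h|x|^{1-\sigma}}{1-\sigma}\le\frac{h\jh^s}{1-\sigma}<|Y|,
$$
so the second term is at least $\eps hC_{a_p}q$.
\end{proof}

\section{The energy estimate}\label{sec:energy}

We treat $P=P_0$ together with its regularizations
$$
P_\eta=D_t+a_p(t)D_x^p+J_\eta B(t).
$$

\begin{proposition}\label{apriori}
Under the assumptions of Theorem \ref{main}, let $m\in\R$ and $\rho>0$. There are $h\ge1$, $r\in(0,\rho)$ and $C_h>0$ such that
\begin{equation}\label{apr}
\|u(t)\|^2_{H^0_{r;\theta}}\le C_h\Big(\|u(0)\|^2_{H^m_{\rho;\theta}}+\int_0^t\|f(\tau)\|^2_{H^m_{\rho;\theta}}\,d\tau\Big),\qquad t\in[0,T],
\end{equation}
whenever $0\le\eta\le1/h$ and $u,f\in C([0,T];H^m_{\rho;\theta}(\R))$ satisfy $P_\eta u=f$.
\end{proposition}

\begin{proof}
Let $h$ be so large that $r:=\eps h^{-1/\theta}<\rho/4$. By Lemma \ref{weight}(i) and by \eqref{equiv}, used with a radius between $4r$ and $\rho$,
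\begin{equation}\label{finite}
\|e^\Lambda\jh^NV(D^lv)\|\le C_{h,N,l}\|v\|_{H^m_{\rho;\theta}},\qquad N,l\in\N_0 .
\end{equation}
The equation shows that $u\in C^1([0,T];L^2(\R))$. We set
$$
U=Vu,\qquad E(t)=\|e^\Lambda U\|^2,\qquad\mathcal D=\xi+D_x .
$$
By \eqref{VD}, $\mathcal D^lU=V(D^lu)$ and
\begin{equation}\label{eqU}
\partial_tU+ia_p\mathcal D^pU=iV(f-J_\eta Bu).
\end{equation}

\smallskip
\noindent\textbf{The lower order terms.} We apply Lemma \ref{kernel} with $w=e^\Lambda q^{-1/2}$, $j=0$, $a=a_k(t,\cdot)$ and $\nu=k\sigma/(p-1)$. This is allowed by Lemma \ref{weight}(ii) and because $\theta_0\le\theta$. In view of \eqref{allorders},
\begin{equation}\label{lower}
\|e^\Lambda q^{-1/2}V(J_\eta Bu)\|\le C\sum_{k=0}^{p-1}\|e^\Lambda q^{-1/2}\jx^{-\frac{k\sigma}{p-1}}\jh^kU\|\le C_0\|e^\Lambda q^{1/2}U\|,
\end{equation}
where \emph{$C_0$ does not depend on $h$}.

\smallskip
\noindent\textbf{The principal part.} Consider the real function
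$$
W=\sum_{l=0}^{p-1}\mathcal D^lU\,\overline{\mathcal D^{p-1-l}U}.
$$
Since $\partial_x(U_1\overline{U_2})=i\big((\mathcal DU_1)\overline{U_2}-U_1\overline{\mathcal DU_2}\big)$, the sum for $\partial_xW$ telescopes to $2\operatorname{Re}\big(i(\mathcal D^pU)\overline U\big)$. Thus \eqref{eqU} gives
\begin{equation}\label{local}
\partial_t|U|^2+a_p\partial_xW=2\operatorname{Im}\big(V(J_\eta Bu-f)\,\overline U\big).
\end{equation}
Expanding the powers of $\xi+D_x$, we get
$$
W=p\xi^{p-1}|U|^2+W_0,\qquad|W_0|\le C\jh^{p-2}\sum_{j=0}^{p-1}|D_x^jU|^2 .
$$
By \eqref{derivatives}, $|\partial_x\Lambda|\jh^{p-2}\le\eps h\,q\jh^{-1}$. We apply \eqref{mult} with $a=1$, $k=\nu=0$ and $w=e^\Lambda q^{1/2}\jh^{-1/2}$, and obtain
\begin{equation}\label{rem}
\int e^{2\Lambda}|a_p\,\partial_x\Lambda\,W_0|\,dz\le K_h\int e^{2\Lambda}q\jh^{-1}|U|^2\,dz
\end{equation}
for some constant $K_h$.

\smallskip
\noindent\textbf{Integration and choice of $h$.} By \eqref{finite} and \eqref{lower}, the products of $e^{2\Lambda}$ with $\jh|U|^2$, $W$, $\partial_xW$ and the right-hand side of \eqref{local} are bounded in $L^1(\R^2)$, uniformly in $t$. We may therefore multiply \eqref{local} by $e^{2\Lambda}$, integrate over $[0,t]\times\R^2$, and integrate by parts. It follows that $E$ is absolutely continuous and that, almost everywhere,
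$$
E'=2\int e^{2\Lambda}\Big(\dot\Lambda\,|U|^2+a_p\,\partial_x\Lambda\,W_0+\operatorname{Im}\big(V(J_\eta Bu-f)\,\overline U\big)\Big)dz .
$$
By \eqref{lower}, \eqref{rem} and the Cauchy--Schwarz inequality,
$$
E'\le2\int e^{2\Lambda}M|U|^2\,dz+E+\|e^\Lambda Vf\|^2,\qquad M=\dot\Lambda+\big(C_0+K_h\jh^{-1}\big)q .
$$
We now fix $h$ so that, in addition to $4r<\rho$,
$$
\boxed{\ \eps hC_{a_p}\ge C_0+1.\ }
$$
By Lemma \ref{weight}(iii), $M\le0$ for $|\xi|\ge\max\{R_h,K_h\}$. For the remaining $\xi$ we use $M\le(C_0+K_h)\jh^{p-1}$. So $M$ is bounded above on $[0,T]\times\R^2$, and Gronwall's lemma gives
$$
E(t)\le C_h\Big(E(0)+\int_0^t\|e^{\Lambda(\tau)}Vf(\tau)\|^2\,d\tau\Big).
$$
By Lemma \ref{weight}(i) and \eqref{equiv}, $\|u(t)\|^2_{H^0_{r;\theta}}\le C_hE(t)$. Estimating the right-hand side by \eqref{finite}, we obtain \eqref{apr}. None of the constants depends on $\eta$.
\end{proof}

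\section{Proof of Theorem \ref{main}}\label{sec:proof}

Let $h$ and $r$ be given by Proposition \ref{apriori}, let $0<\eta\le1/h$, and write $H=H^m_{\rho;\theta}(\R)$. The operator $B(t):H\to L^2$ is bounded and norm continuous in $t$, and $J_\eta:L^2\to H$ is bounded. The Fourier multipliers $S(t,\tau)=\exp\big(-iD^p\int_\tau^ta_p\big)$ are unitary on $H$ and strongly continuous in $(t,\tau)$. Hence successive approximations give a solution $u_\eta\in C([0,T];H)$ of the Volterra equation
$$
u_\eta(t)=S(t,0)g+i\int_0^tS(t,\tau)\big(f-J_\eta Bu_\eta\big)(\tau)\,d\tau .
$$
It satisfies $P_\eta u_\eta=f$ and $u_\eta(0)=g$, that is,
\begin{equation}\label{integral}
u_\eta(t)=g+i\int_0^t\big(f-a_pD^pu_\eta-J_\eta Bu_\eta\big)(\tau)\,d\tau\qquad\text{in }L^2(\R).
\end{equation}

By \eqref{apr}, the family $(u_\eta)$ is bounded in $C([0,T];H^0_{r;\theta})$. By \eqref{integral}, it is then uniformly Lipschitz in $t$ with values in $L^2$. A diagonal argument gives $\eta_n\to0$ such that $u_{\eta_n}(t)$ converges weakly in $L^2$ for rational $t$, and hence for all $t\in[0,T]$. Being bounded in $H^0_{r;\theta}$, the sequence converges weakly in that space too. The limit $u$ is Lipschitz with values in $L^2$, has $u(0)=g$, and satisfies \eqref{apr} by weak lower semicontinuity of the norm.

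Set $\tilde\rho=r/3$. The inequality
$$
\|v\|^2_{H^m_{\tilde\rho;\theta}}\le C\|v\|^2_{H^0_{r/2;\theta}}\le C\|v\|_{L^2}\|v\|_{H^0_{r;\theta}}
$$
shows that $u\in C([0,T];H^m_{\tilde\rho;\theta}(\R))$ and that \eqref{energy} holds. The operators $J_\eta$ are self-adjoint contractions on $L^2$ and tend strongly to the identity. So, along $\eta_n$, the integrand in \eqref{integral} is bounded in $L^2$ and converges weakly to $(f-a_pD^pu-Bu)(\tau)$ for each $\tau$. By dominated convergence, $u$ solves \eqref{CP}.

Finally, let $u_1,u_2\in C([0,T];H^m_{\rho';\theta}(\R))$ be two solutions, for any $\rho'>0$. Proposition \ref{apriori}, applied to $u_1-u_2$ with $\eta=0$ and with $\rho'$ in place of $\rho$, gives $u_1=u_2$. \qed

\begin{remark}
The same proof gives the extension outlined in the last remark of \cite{AACM}; for $p=3$ see also \cite{AA}. For $1\le k\le p-1$, replace the exponent $k\sigma/(p-1)$ in (ii) by any $\sigma_k\in(0,1)$, and suppose that $\theta\ge\theta_0>1$ and
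$$
\Xi:=\max_{1\le k\le p-1}\{k-(p-1)\sigma_k\}<\frac1\theta .
$$
This is the strict form of the necessary condition $\Xi\le1/\theta$ of \cite{AACnec}. Define $\sigma$ by $s=(p-1)(1-\sigma)=\Xi$, and put $\lambda=\jh\jx^{-1/(p-1)}$. Since $(p-1)\sigma_k\ge k-s\ge0$,
$$
\jx^{-\sigma_k}\jh^k\le\jh^s\lambda^{k-s}\le\jh^s\max\{1,\lambda^{p-1-s}\}=q .
$$
The decay rates enter the proof only in \eqref{lower}, where we now take $\nu=\sigma_k$ and use this inequality instead of \eqref{allorders}. Hence the conclusion of Theorem \ref{main} still holds.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AA} A. Arias Junior, A. Ascanelli, \emph{Degenerate 3-evolution equations in Gevrey classes}, arXiv:2605.16576.

\bibitem{AAC3} A. Arias Junior, A. Ascanelli, M. Cappiello, \emph{Gevrey well posedness for $3$-evolution equations with variable coefficients}, arXiv:2106.09511.

\bibitem{AACnec} A. Arias Junior, A. Ascanelli, M. Cappiello, \emph{On the Cauchy problem for $p$-evolution equations with variable coefficients: a necessary condition for Gevrey well-posedness}, J. Differential Equations \textbf{405} (2024), 220--246.

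\bibitem{AACM} A. Arias Junior, A. Ascanelli, M. Cappiello, E. C. Machado, \emph{The Cauchy problem for $p$-evolution equations with variable coefficients in Gevrey classes}, Evol. Equ. Control Theory \textbf{14} (2025), 1225--1256; arXiv:2407.18630.

\bibitem{ABZ} A. Ascanelli, C. Boiti, L. Zanghirati, \emph{Well-posedness of the Cauchy problem for $p$-evolution equations}, J. Differential Equations \textbf{253} (2012), 2765--2795.

\bibitem{CM} M. Cappiello, E. C. Machado, \emph{The Cauchy problem for $p$-evolution equations with initial data in Gelfand-Shilov spaces}, arXiv:2510.20702.

\bibitem{CNR} E. Cordero, F. Nicola, L. Rodino, \emph{Gabor representations of evolution operators}, Trans. Amer. Math. Soc. \textbf{367} (2015), 7639--7663.

\bibitem{CF} A. C\'ordoba, C. Fefferman, \emph{Wave packets and Fourier integral operators}, Comm. Partial Differential Equations \textbf{3} (1978), 979--1005.

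\bibitem{GR} K. Gr\"ochenig, Z. Rzeszotnik, \emph{Banach algebras of pseudodifferential operators and their almost diagonalization}, Ann. Inst. Fourier \textbf{58} (2008), 2279--2314.

\bibitem{Ich} W. Ichinose, \emph{Some remarks on the Cauchy problem for Schr\"odinger type equations}, Osaka J. Math. \textbf{21} (1984), 565--581.

\bibitem{KB} K. Kajitani, A. Baba, \emph{The Cauchy problem for Schr\"odinger type equations}, Bull. Sci. Math. \textbf{119} (1995), 459--473.

\bibitem{KKI} K. Kato, M. Kobayashi, S. Ito, \emph{Representation of Schr\"odinger operator of a free particle via short-time Fourier transform and its applications}, Tohoku Math. J. \textbf{64} (2012), 223--231.

\bibitem{Kato} T. Kato, \emph{On the Cauchy problem for the (generalized) Korteweg--de Vries equation}, Adv. Math. Suppl. Stud. \textbf{8}, Academic Press, 1983, 93--128.

\bibitem{MNS} A. Martinez, S. Nakamura, V. Sordoni, \emph{Analytic smoothing effect for the Schr\"odinger equation with long-range perturbation}, Comm. Pure Appl. Math. \textbf{59} (2006), 1330--1351.

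\bibitem{Miz} S. Mizohata, \emph{On the Cauchy problem}, Academic Press, 1985.

\bibitem{Mzh} R. Mizuhara, \emph{Microlocal smoothing effect for the Schr\"odinger evolution equation in a Gevrey class}, arXiv:0804.2547.

\end{thebibliography}

\end{document}
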